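\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TC}{\mathcal{TC}}
\newcommand{\Dhat}{\widehat{\mathcal D}}
\newcommand{\C}{\mathbb C}
\newcommand{\dfn}[1]{\textcolor{blue}{\it #1}}

\title{Repeated entries and tails in Young tableaux\\ with walls and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Liu, and Liu proved a weighted symmetry for three-row Young tableaux with walls and holes, which implies the Pons--Batle identity for binary tree-child networks. We extend this symmetry to tableaux whose top and bottom entries may be repeated, and show bijectively that it holds separately for every pattern of multiplicities. This gives a Fuchs--Yu identity and a Pons--Batle recurrence for every integer partition. We then lengthen the bottom cells to columns, as required for $d$-combining tree-child networks. For every $d\ge3$, the numbers of these networks, counted by leaves and reticulations, satisfy no linear recurrence with polynomial coefficients, of any order. In this sense the Pons--Batle identity has no $d$-combining analogue, which answers a question of Chang, Fuchs, Liu, Wallner, and Yu.
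\end{abstract}

\noindent{\small {\it 2020 Mathematics subject classification}: 05A15; 05A19; 37C83; 92D15.}

\noindent{\small {\it Keywords}: Young tableaux; Tree-child networks; Symmetry; Recurrences; Billiards.}

\section{Introduction}\label{sec:intro}

Fix $d\ge2$. A \dfn{$d$-combining network} is a simple acyclic digraph with one root of outdegree one and with labeled leaves of indegree one, in which every other vertex is either a \dfn{tree vertex} (indegree $1$, outdegree $2$) or a \dfn{reticulation} (indegree $d$, outdegree $1$). It is \dfn{tree-child} if no vertex other than a leaf has only reticulations as children. Write $\TC^{(d)}_{n,k}$ for the set of such tree-child networks with leaf set $[n]:=\{1,\dots,n\}$ and $k$ reticulations. Pons and Batle~\cite{PB} conjectured that
\begin{equation}\label{eq:PB}
|\TC^{(2)}_{n,k}|=\frac{n!}{(n-k)!}\,a_{n-1,k},\qquad\text{where}\quad a_{n,k}=a_{n,k-1}+(2n+k-1)a_{n-1,k}.
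\end{equation}
Here $a_{0,0}=1$, and $a_{n,k}=0$ unless $0\le k\le n$. Chang, Fuchs, Liu, Wallner, and Yu~\cite{Chang} encoded $\TC^{(d)}_{n,k}$ by words for every $d$. They asked whether~\eqref{eq:PB} can be generalized to $d\ge3$; see~\cite[Section~4]{Chang}.

For $d=2$, their encoding reduces~\eqref{eq:PB} to the Fuchs--Yu identity between two families of Young tableaux with walls, objects introduced in~\cite{BMW}. That identity was proved by Lin, Liu, Liu, Liu, and Xin~\cite{Lin5}, and again by J.~Liu~\cite{JLiu}. Yu and Zhang~\cite{YZ} proved~\eqref{eq:PB} directly on networks, and Pons Viver~\cite{Pons} gave a bijection. Liu, Wallner, and Yu~\cite{LWY} placed both families in one class of \dfn{Young tableaux with walls and holes}, counted by numbers $d_{n,k,\ell}$ that we recall below. The strongest form of the Fuchs--Yu identity so far is the symmetry of Lin, Liu, and Liu~\cite[Theorem~1.2]{LLL}:
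\begin{equation}\label{eq:LLL}
2^\ell(n-\ell+1)!\,d_{n,k,\ell}=2^k(n-k+1)!\,d_{n,\ell,k}.
\end{equation}

All of these proofs concern binary structures. The purpose of this paper is to find out how far~\eqref{eq:LLL} extends beyond that case. We first allow repeated entries.

\begin{definition}\label{def:packed}
Let $0\le k,\ell\le n$. A \dfn{diagram of type $(n,k,\ell)$} has a middle row of $n$ cells, top cells over the first $k$ of them, and bottom cells under any $\ell$ of them. The other bottom positions are \dfn{holes}. A \dfn{packed tableau} is a filling of such a diagram whose set of entries is $[M]$ for some $M$, and in which
\begin{enumerate}[label=(\roman*),nosep]
\item every column increases strictly from bottom to top;
\item the top row increases weakly and the middle row increases strictly;
\item no middle entry occurs in another row.
\end{enumerate}
The bottom cells are separated by walls: no order is required between them. An entry $x$ outside the middle row occurs $a_x$ times in the top row and $b_x$ times in the bottom row. The multiset $\kappa$ of the pairs $(a_x,b_x)$ is the \dfn{content} of the tableau. Let $d_{n,\kappa}$ be the number of packed tableaux with $n$ middle cells and content $\kappa$.
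\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.75cm,every node/.style={font=\small}]
\foreach \c/\v in {1/4,2/4,3/7}{\draw (\c-1,2) rectangle (\c,3);\node at (\c-.5,2.5){$\v$};}
\foreach \c/\v in {1/2,2/3,3/5,4/6}{\draw (\c-1,1) rectangle (\c,2);\node at (\c-.5,1.5){$\v$};}
\foreach \c/\v in {1/1,3/4,4/1}{\draw (\c-1,0) rectangle (\c,1);\node at (\c-.5,.5){$\v$};}
\draw[dashed,gray] (1,0)--(2,0);
\foreach \c in {1,2,3}{\draw[red!60!black,line width=2pt] (\c,.05)--(\c,.95);}
\begin{scope}[every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\node (n4) at (7.8,2.8){4};\node (n1) at (6.5,1.5){1};\node (n2) at (7.8,1.5){2};
\node (n3) at (8.9,1.2){3};\node (n0) at (6.5,0.1){0};\node (n7) at (11.2,2.8){7};
\node (n5) at (10.5,1.5){5};\node (n6) at (11.9,1.5){6};
\end{scope}
\draw (n0)--(n1)--(n4)--(n2) (n4)--(n3) (n5)--(n7)--(n6);
\draw[->,dashed] (n2)--(n1);
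\draw[->,dashed] (n5)--(n4);
\draw[->,dashed] (n6) to[bend left=35] (n1);
\end{tikzpicture}
\caption{A packed tableau of content $\{(0,2),(2,1),(1,0)\}$ and its forest (Lemma~\ref{lem:forest}).}\label{fig:ex}
\end{figure}

Let $\kappa'$ be obtained from $\kappa$ by replacing each pair $(a,b)$ with $(b,a)$. Our first main result is the following symmetry.

\begin{theorem}\label{thm:sym}
Let $\kappa$ be a finite multiset of pairs $(a,b)\ne(0,0)$ of nonnegative integers. Put $k=\sum_{(a,b)\in\kappa}a$ and $\ell=\sum_{(a,b)\in\kappa}b$, and let $n\ge\max(k,\ell)$. Then
\begin{equation}\label{eq:sym}
(n-\ell+1)!\prod_{(a,b)\in\kappa}(b+1)!\cdot d_{n,\kappa}
=(n-k+1)!\prod_{(a,b)\in\kappa}(a+1)!\cdot d_{n,\kappa'}.
\end{equation}
\end{theorem}

The number $d_{n,k,\ell}$ counts the tableaux with distinct entries, whose content consists of $k$ pairs $(1,0)$ and $\ell$ pairs $(0,1)$. For this content, \eqref{eq:sym} is~\eqref{eq:LLL}.

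For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, let $a_{n,\lambda}=d_{n,\kappa}$ and $b_{n,\lambda}=d_{n,\kappa'}$, where $\kappa$ consists of $n$ pairs $(0,1)$ and the pairs $(\lambda_i,0)$. Set $a_{n,\lambda}=0$ if $|\lambda|>n$.

\begin{corollary}\label{cor:FY}
For $n\ge1$ and every partition $\lambda$ with $m$ parts and $|\lambda|\le n$,
\[
2^na_{n,\lambda}=(n-|\lambda|+1)!\prod_{i=1}^m(\lambda_i+1)!\cdot b_{n,\lambda}
\quad\text{and}\quad
a_{n,\lambda}=\sum_{\mu}a_{n,\mu}+(2n+m-1)a_{n-1,\lambda},
\]
where $\mu$ runs over the distinct partitions obtained by deleting one part of $\lambda$.
\end{corollary}

For $\lambda=(1^k)$ these are the Fuchs--Yu identity and the recurrence in~\eqref{eq:PB}. For $\lambda=(r^k)$ the recurrence is unchanged, but its range becomes $n\ge rk$.

The tableaux that count $d$-combining tree-child networks generalize $d_{n,k,\ell}$ in a different way.

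\begin{definition}\label{def:tails}
Let $r\ge1$. In a diagram of type $(n,k,\ell)$, replace every bottom cell by a column of $r$ cells, called a \dfn{tail}. Let $f^{(r)}_{n,k,\ell}$ count the bijective fillings of all these diagrams by $[n+k+r\ell]$ in which the top row, the middle row and all columns increase. Put
\[
\phi_r(t,y,u)=\sum_{0\le k,\ell\le n}f^{(r)}_{n,k,\ell}\,\frac{t^{n+k+r\ell}}{(n+k+r\ell)!}\,\frac{y^{n-k+1}}{(n-k+1)!}\,u^{n-\ell}.
\]
\end{definition}

In this notation, the encoding of~\cite[Theorem~3.4]{Chang} reads
\begin{equation}\label{eq:chang}
2^{n-k}\,|\TC^{(r+1)}_{n+1,k}|=(n+1)!\,f^{(r)}_{n,n,k}.
\end{equation}
Removing the largest entry of a tableau gives the equation
\begin{equation}\label{eq:box}
\Box_r\phi_r=0,\qquad \Box_r:=\partial_t\partial_y-\partial_y^2-u-t^r/r!.
\end{equation}
For $r=1$, the symmetry~\eqref{eq:LLL} says that $2u\,\phi_1(t,y,u)=y\,\phi_1(t,2u,y/2)$. It turns~\eqref{eq:box} into a second equation,
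\begin{equation}\label{eq:hidden}
(2\partial_t\partial_u-\partial_u^2-2y-4t)(u\phi_1)=0.
\end{equation}
This is the hidden recurrence of~\cite[Lemma~2.2]{LLL}, and its coefficient of $y^1$ is the Pons--Batle recurrence. Our second main result shows that nothing of this kind exists for $r\ge2$.

We say that an array $(x_{n,k})$ \dfn{satisfies a recurrence} if there are finitely many polynomials $P_{ij}\in\C[n,k]$, not all zero, such that $\sum_{i,j}P_{ij}(n,k)\,x_{n+i,k+j}=0$ whenever both $k$ and $n-k$ are sufficiently large.

\begin{theorem}\label{thm:norec}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The array $|\TC^{(d)}_{n,k}|$ satisfies a recurrence if and only if $d=2$.
\item For $r\ge2$, every linear differential operator with polynomial coefficients that annihilates $\phi_r$ is a left multiple of $\Box_r$.
\end{enumerate}
\end{theorem}

A few comments on Theorem~\ref{thm:norec} are in order.
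\begin{itemize}
\item There is no bound on the order of the recurrence or on the degrees of its coefficients. The conclusion is stronger than the failure of P-recursiveness, since not even one relation exists.
\item Multiplying an array by factorials and exponentials preserves the existence of a recurrence. So for $d\ge3$ no formula of the shape~\eqref{eq:PB} holds, whatever recurrence is put in place of that for $a_{n,k}$. This is our answer to the question in~\cite{Chang}.
\item The theorem does not address nonlinear relations, or networks that mix reticulations of different indegrees.
\end{itemize}

{\bf The paper is structured as follows.} Sec.~\ref{sec:bij} proves Theorem~\ref{thm:sym} by an involution and deduces Corollary~\ref{cor:FY}. Sec.~\ref{sec:norec} proves Theorem~\ref{thm:norec} by relating $\phi_r$ to a billiard.

\section{A bijective proof of Theorem~\ref{thm:sym}}\label{sec:bij}

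The plan of passing to networks through a postorder and then reversing all edges is taken from~\cite[Section~3]{LLL}. We handle arbitrary degrees by going through forests with pointers, a device familiar from the enumeration of relaxed trees~\cite{GGKW}.

\subsection{Decorated tableaux and decorated networks}

\begin{definition}
A \dfn{decoration} of a packed tableau consists of
\begin{enumerate}[label=(\roman*),nosep]
\item a bijection $\rho$ onto $[n-\ell+1]$ from the set formed by $0$ and the middle entries above holes;
\item for each entry $x$ outside the middle row, a bijection $\varepsilon_x$ onto $[b_x+1]$ from the set formed by $x$ and the middle entries above the bottom copies of $x$.
\end{enumerate}
Let $\Dhat_{n,\kappa}$ be the set of decorated tableaux with $n$ middle cells and content $\kappa$.
\end{definition}

The two sides of~\eqref{eq:sym} are $|\Dhat_{n,\kappa}|$ and $|\Dhat_{n,\kappa'}|$.

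\begin{definition}
A \dfn{decorated network of type $(n,\kappa)$} is an acyclic directed multigraph with the following vertices. There are $n-k+1$ roots of indegree $0$ and outdegree $1$, labeled by $[n-k+1]$, and $n-\ell+1$ leaves of indegree $1$ and outdegree $0$, labeled by $[n-\ell+1]$. For each $(a,b)\in\kappa$ there is an inner vertex whose outgoing edges are numbered by $[a+1]$ and whose incoming edges are numbered by $[b+1]$. Let $\mathcal N_{n,\kappa}$ be the set of their isomorphism classes.
\end{definition}

\begin{theorem}\label{thm:Psi}
There is an explicit bijection $\Psi:\Dhat_{n,\kappa}\to\mathcal N_{n,\kappa}$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sym}}]
Reversing all edges, and keeping all labels and numbers, is an involution $\operatorname{Rev}$ that exchanges $\mathcal N_{n,\kappa}$ and $\mathcal N_{n,\kappa'}$. Hence $\Psi^{-1}\circ\operatorname{Rev}\circ\Psi$ is an involution that exchanges $\Dhat_{n,\kappa}$ and $\Dhat_{n,\kappa'}$.
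\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:FY}}]
The first identity is a case of~\eqref{eq:sym}. A tableau counted by $a_{n,\lambda}$ has largest entry $2n+m$. If this entry is in the top row, deleting all its copies leaves a tableau counted by some $a_{n,\mu}$. Otherwise it ends the middle row, and the last column has no top cell. The bottom entry of that column has $2n+m-1$ possible values, and deleting the column and standardizing leaves a tableau counted by $a_{n-1,\lambda}$. Both operations are reversible.
\end{proof}

\subsection{The construction of $\Psi$}

Number the nodes of a plane forest $0,1,\dots,M$ in postorder, and call the childless nodes \dfn{tips}. A \dfn{pointed forest} is a plane forest in which some tips carry a pointer to a non-tip with a smaller number. It has type $(n,\kappa)$ if it has $n+1$ tips and $\kappa$ is the multiset of pairs $(a_x,b_x)$ over the non-tips $x$, where $x$ has $a_x+1$ children and receives $b_x$ pointers. It then consists of $n-k+1$ trees. A decoration consists of a labeling $\rho$ of the tips without pointer by $[n-\ell+1]$ and, for each non-tip $x$, a labeling $\varepsilon_x$ by $[b_x+1]$ of $x$ and the tips pointing to it.

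Theorem~\ref{thm:Psi} follows by composing the next two bijections.

\begin{lemma}\label{lem:forest}
$\Dhat_{n,\kappa}$ is in bijection with the decorated pointed forests of type $(n,\kappa)$.
\end{lemma}

\begin{proof}
Given a tableau with entries $[M]$, put $c_x=0$ if $x=0$ or $x$ is a middle entry, and $c_x=a_x+1$ otherwise. Recall that a sequence $(c_0,\dots,c_M)$ lists the numbers of children in a plane forest in postorder if and only if $\sum_{x'\le x}(1-c_{x'})\ge1$ for all $x$, and that the forest is then unique. Indeed, node $x$ must take the last $c_x$ trees built so far as its subtrees. In our case
\[
\sum_{x'\le x}(1-c_{x'})=1+\#\{\text{middle cells with entry}\le x\}-\#\{\text{top cells with entry}\le x\}.
\]
The top and middle rows are sorted and share no entry. So these inequalities say exactly that every top entry exceeds the middle entry below it.

If the middle entry $x$ stands above the bottom entry $x'$, let the tip $x$ point to $x'$. The condition $x'<x$ on pointers is exactly the column condition between the two lower rows. Node $0$ is always a tip without pointer. Thus the forest and the tableau determine each other, and their decorations are the same. See Fig.~\ref{fig:ex}.
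\end{proof}

\begin{lemma}\label{lem:network}
The decorated pointed forests of type $(n,\kappa)$ are in bijection with $\mathcal N_{n,\kappa}$.
\end{lemma}

\begin{proof}
Given a forest, attach a root labeled $i$ above its $i$th tree and direct all edges downwards. Let $e_x$ be the edge entering node $x$. Whenever a tip $x$ points to $x'$, delete this tip and redirect $e_x$ to $x'$. Number outgoing edges from left to right, number incoming edges by the maps $\varepsilon_x$, and label the leaves by $\rho$. The number of the node decreases along every edge that does not start at a root. So the result is acyclic and lies in $\mathcal N_{n,\kappa}$.

Conversely, search a network depth first, calling the edges of the roots in the order of their labels. A call of an edge with unmarked head $v$ marks $v$ and then calls the outgoing edges of $v$ in order. A call of an edge with marked head does nothing. Every vertex can be reached from a root, so every edge is called once. The calls form a plane forest, whose postorder is the order in which they finish. If an edge $e$ finds its head $v$ marked, then the call that marked $v$ has already finished, since otherwise a directed path from $v$ to the tail of $e$ would close a cycle. Let $e$ point to that call. With the inherited labels, we obtain a decorated pointed forest whose network is the given one.

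Finally, consider the search of the network built from a forest. By induction on the number of calls, it follows the left-to-right traversal of that forest. Indeed, if $x$ is a tip with a pointer, its target precedes it in postorder and is marked when $e_x$ is called. For any other node $x$, the remaining edges into $x$ come from tips that follow $x$ in postorder, so $x$ is unmarked when $e_x$ is called. The two maps are therefore inverse to each other.
\end{proof}

\section{An analytic proof of Theorem~\ref{thm:norec}}\label{sec:norec}

\subsection{Reduction to the rectangular case}

For completeness, we first justify~\eqref{eq:chang} and~\eqref{eq:box} in the language of tableaux.

A network in $\TC^{(r+1)}_{n+1,k}$ has $n+rk$ tree vertices. Of these, $(r+1)k$ are parents of reticulations and $n-k$ are not. Choose one outgoing edge at each of the latter, in $2^{n-k}$ ways. The edges that are not chosen and do not enter a reticulation form $n+1$ disjoint paths ending at the leaves. Contract each path, and order the edges leaving it by their position along it. This is a bijection onto the acyclic multigraphs on $[n+1]$ with ordered outgoing edges that have one source, $k$ vertices of indegree $r+1$, and $n-k$ vertices of indegree $1$.

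Search such a graph depth first from its source. For every other vertex, record when it is entered, when it is left, and when its $r$ further incoming edges, if any, are called. Number these events backwards. The entering times form a top row, the leaving times a middle row, and the further calls the tails. As in Lemma~\ref{lem:network}, the tableau encodes the graph up to its $(n+1)!$ labelings, which is~\eqref{eq:chang}.

Next, the position of the largest entry gives, for $n\ge1$ and $0\le k,\ell\le n$,
\[
f^{(r)}_{n,k,\ell}=f^{(r)}_{n,k-1,\ell}+f^{(r)}_{n-1,k,\ell}+\binom{n+k+r\ell-1}{r}f^{(r)}_{n-1,k,\ell-1},
\]
where terms out of range are zero. Write $\phi_r=\sum_{h\ge0}F_h(t,u)\,y^{h+1}/(h+1)!$ and $F_{-1}=0$. Then
\[
\partial_tF_h=F_{h+1}+(u+t^r/r!)F_{h-1},\qquad F_h(0,u)=\delta_{h,0}
\]
(for $r=1$ see~\cite[Lemma~3.1]{JLiu}). This proves~\eqref{eq:box}. It also shows that every $F_h$ is dominated coefficientwise by $\exp(t+ut+t^{r+1}/(r+1)!)$, so $\phi_r$ is entire. The function of interest is
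\[
F(t,u):=F_0(t,u)=\partial_y\phi_r(t,0,u)=\sum_{0\le k\le n}f^{(r)}_{n,n,k}\,\frac{t^{2n+rk}u^{n-k}}{(2n+rk)!}.
\]

\begin{theorem}\label{thm:free}
For $r\ge2$, no nonzero linear differential operator in $t,u$ with polynomial coefficients annihilates $F$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:norec}}]
(i) For $d=2$ a recurrence follows from~\eqref{eq:PB}. Suppose that there is one for $d=r+1\ge3$. By~\eqref{eq:chang}, the coefficients $f^{(r)}_{n,n,k}/(2n+rk)!$ of $F$ also satisfy a recurrence. Extend them by zero, and multiply the recurrence by $\prod_{|i|\le N}(k-i)(n-k-i)$ with $N$ large. It then holds on all of $\mathbb Z^2$. On the monomials $t^{2n+rk}u^{n-k}$, the factors $n$ and $k$ act as independent linear combinations of $t\partial_t$ and $u\partial_u$, and distinct shifts act as multiplication by distinct Laurent monomials. Clearing denominators gives a nonzero operator that annihilates $F$, contrary to Theorem~\ref{thm:free}.

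(ii) Give $u$ weight $r+1$, and give $t,y,\partial_t,\partial_y,\partial_u$ weight $1$. Leading forms of operators are commutative polynomials in six variables, and that of $\Box_r$ is $-u$. Suppose that $P$ annihilates $\phi_r$ and is not a left multiple of $\Box_r$, and choose $P$ of minimal weight. Its leading form is not divisible by $u$, or we could lower the weight by subtracting a multiple of $\Box_r$. Let $V_N$ be the space obtained by applying all operators of weight at most $N$ to $\phi_r$. Modulo $u$ and the leading form of $P$, the polynomials of weight at most $N$ span a space of dimension $O(N^4)$. Hence $\dim V_N=O(N^4)$.

On the other hand, setting $y=0$ kills the subspace $yV_{N-1}$ of $V_N$. The image of $V_N$ contains $QF=(Q\partial_y\phi_r)|_{y=0}$ for every operator $Q$ in $t,u$ of weight at most $N-1$. By Theorem~\ref{thm:free}, it follows that $\dim V_N-\dim V_{N-1}\ge cN^4$ for some $c>0$. So $\dim V_N$ grows at least like $N^5$, a contradiction.
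\end{proof}

The rest of the section proves Theorem~\ref{thm:free}. After a rescaling, \eqref{eq:box} is a Klein--Gordon equation in the region under a concave curve. We show that $F$ oscillates along all billiard trajectories in this region, so that a differential equation for $F$ would give one polynomial relation valid on all of them. That waves follow reflected rays is a classical principle (see, e.g.,~\cite{AM}), and we prove directly the instance we need. The last step is in the spirit of the polynomial Birkhoff conjecture~\cite{Glutsyuk}, although no result on that conjecture is used.

\subsection{Rescaling and two identities}

From now on $r\ge2$, $1<u<2$ and $0\le t\le1$. Put
\[
w(t)=u-t^r,\qquad W(t)=ut-\frac{t^{r+1}}{r+1},
\]
suppressing $u$ from the notation. Then $W'=w>0$, and $W$ is strictly concave. For $\omega>0$, let $\alpha=(r!\,\omega^2)^{1/(r+2)}$ and $\beta=-\omega^2/\alpha^2$, and define
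\[
\phi(t,y)=\alpha^{-1}\phi_r(\alpha t,\alpha y,\beta u),\qquad F_\omega(t,u)=F(\alpha t,\beta u).
\]
These functions are real, and~\eqref{eq:box} becomes
\begin{equation}\label{eq:KG}
(\partial_t-\partial_y)\phi_y=-\omega^2w\phi,\qquad \phi(0,y)=y,\qquad\phi(t,0)=0,\qquad\phi_y(t,0)=F_\omega(t,u).
\end{equation}

\begin{lemma}\label{lem:identities}
Let $0<X\le1$ and $z>0$, and put $E(t,y)=e^{-i\omega((t+y)/z+W(t)z)}$. Then
\begin{align}
\int_0^XF_\omega^2\,dt&+\omega^2\int_0^Xw(t)\phi(t,X-t)^2\,dt=X,\label{eq:energy}\\
\int_0^1F_\omega\,E(t,0)\,dt&=\int_0^1E(0,y)\,dy-i\omega z\int_0^1w(t)\,(\phi E)(t,1-t)\,dt.\label{eq:green}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:KG},
\[
(\partial_t-\partial_y)(\phi_y^2)=-\omega^2w\,\partial_y(\phi^2),\qquad
(\partial_t-\partial_y)(\phi_yE)=-i\omega zw\,\partial_y(\phi E).
\]
Integrate these over the triangle $t,y\ge0$, $t+y\le X$, with $X=1$ for the second one. Since $\partial_t-\partial_y$ is tangent to the hypotenuse, the boundary values in~\eqref{eq:KG} give the two identities.
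\end{proof}

In particular, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
\int_0^X|F_\omega|\,dt\le X\qquad(0<X\le1).
\end{equation}

\subsection{Billiard trajectories}

For $0\le s<t\le1$, define the direction and the length of the chord from $s$ to $t$ by
\[
z(s,t)=\sqrt{\frac{t-s}{W(t)-W(s)}},\qquad L(s,t)=2\sqrt{(t-s)(W(t)-W(s))},
\]
and put $L(t,t)=0$. With $z=z(s,t)$, concavity gives $w(t)<z^{-2}<w(s)$, and both partial derivatives of $z(s,t)$ are positive. We have $L=(t-s)/z+(W(t)-W(s))z$ and
\begin{equation}\label{eq:L}
\begin{gathered}
\partial_tL=\frac1z+w(t)z,\qquad \partial_sL=-\frac1z-w(s)z,\qquad \partial_uL=(t-s)z,\\
\partial_s\partial_tL=(w(t)-z^{-2})\,\partial_sz<0.
\end{gathered}
\end{equation}

\begin{definition}
A \dfn{trajectory} is a sequence $0=t_0<t_1<\dots<t_m<1$ at which $\sum_{j=1}^mL(t_{j-1},t_j)$ is stationary in $t_1,\dots,t_{m-1}$. We write $z_j=z(t_{j-1},t_j)$. Since $\partial_s\partial_tL\ne0$, the nearby trajectories form a smooth family parametrized by $(t_1,u)$. The trajectory is \dfn{regular} if $\partial t_j/\partial t_1>0$ for $1\le j\le m$.
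\end{definition}

For a regular trajectory we also have $\partial z_j/\partial t_1>0$. So either $(t_j,u)$ or $(z_j,u)$ can serve as local coordinates on the family. Define $S_0=0$ and $S_j(t_j,u)=\sum_{i\le j}L(t_{i-1},t_i)$. Stationarity and~\eqref{eq:L} give
\begin{equation}\label{eq:S}
\partial_tS_j=\frac1{z_j}+w(t_j)z_j,\qquad \partial_uS_j=\sum_{i\le j}(t_i-t_{i-1})z_i\qquad(1\le j\le m),
\end{equation}
together with the reflection law
\begin{equation}\label{eq:reflect}
\partial_tS_j=\frac1{z_{j+1}}+w(t_j)z_{j+1}\qquad(1\le j<m).
\end{equation}

The next lemma uses a standard argument on minimizing orbits of twist maps; cf.~\cite{Bangert}.

\begin{lemma}\label{lem:traj}
For every $t\in(0,1)$ and $u\in(1,2)$ there is a sequence of regular trajectories with $t_m\to t$ and $\max_j(t_j-t_{j-1})\to0$.
\end{lemma}

\begin{proof}
Minimize $\sum_{j=1}^{m+1}L(t_{j-1},t_j)$ over $0=t_0\le t_1\le\dots\le t_{m+1}=t$. By Cauchy--Schwarz and strict concavity, $L(s,s'')>L(s,s')+L(s',s'')$ for $s<s'<s''$. So the points of a minimizer are distinct, and they form a trajectory.

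The continuous function $\Delta(s,s')=L(s,s')-2\int_s^{s'}\sqrt w$ is positive for $s<s'$, again by Cauchy--Schwarz. Its sum over the uniform partition tends to $0$ as $m\to\infty$, and hence so does its sum over the minimizer. By compactness, the mesh of the minimizer tends to $0$.

It remains to show that $t_0,\dots,t_m$ is regular. The Hessian $H$ in $t_1,\dots,t_m$ is positive semidefinite and tridiagonal, and $H_{j,j+1}<0$ by~\eqref{eq:L}. Let $\xi_j=\partial t_j/\partial t_1$, so that $\xi_1=1$ and $(H\xi)_j=0$ for $j<m$. Suppose that $j<m$ is the first index with $\xi_{j+1}\le0$, and put $v=(\xi_1,\dots,\xi_j,0,\dots,0)$. Then $v^{\mathsf T}Hv=-H_{j,j+1}\xi_j\xi_{j+1}\le0$, which forces $Hv=0$. But $(Hv)_{j+1}=H_{j+1,j}\xi_j\ne0$.
\end{proof}

\subsection{The oscillation of $F_\omega$}

We use two standard facts about $\int g(z)e^{-i\omega\Theta(z)}\,dz$, where $\Theta$ is smooth and real, and $g$ is smooth with compact support~\cite[Section~7.7]{Hormander}. If $\Theta'\ne0$ on the support of $g$, the integral is $O(\omega^{-N})$ for every $N$. If $\Theta$ has a single critical point $z^*$ and $\Theta''(z^*)\ne0$, the integral is
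\[
\omega^{-1/2}c\,g(z^*)e^{-i\omega\Theta(z^*)}+O(\omega^{-3/2}),\qquad c=\sqrt{2\pi/|\Theta''(z^*)|}\;e^{-i\pi\operatorname{sgn}\Theta''(z^*)/4}.
\]
Both estimates are locally uniform in smooth parameters.

\begin{lemma}\label{lem:osc}
Fix a regular trajectory. For $1\le j\le m$ there are a neighborhood $U_j$ of $(t_j,u)$ and a smooth, nowhere vanishing function $A_j$ on $U_j$ such that
\[
\lim_{\omega\to\infty}\omega^{1/2}\iint F_\omega\,e^{-i\omega S_j}\psi\,dt\,du=\iint A_j\psi\,dt\,du\qquad\text{for all }\psi\in C_c^\infty(U_j).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Parametrize the nearby trajectories by $(z,u)$ with $z=z_j$, in a small open rectangle $Z$. Write $t_{j-1}=s^-(z,u)$ and $t_j=s^+(z,u)$. Take $Z$ so small that the ranges of $s^-$ and $s^+$ have disjoint closures and, if $j\ge2$, that $(s^-,u)\in U_{j-1}$. Let $U_j$ be the image of $Z$ under $(z,u)\mapsto(s^+,u)$. Define
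\[
\Theta(t,y,z,u)=S_{j-1}(s^-,u)+\frac{t+y-s^-}{z}+\bigl(W(t)-W(s^-)\bigr)z.
\]
For $j\ge2$ the terms containing $\partial_zs^-$ cancel in $\Theta_z$ by~\eqref{eq:reflect}, and for $j=1$ we have $s^-=0$. So in both cases
\[
\Theta_z=W(t)-W(s^-)-\frac{t+y-s^-}{z^2}.
\]
We need three properties of this phase.
\begin{enumerate}[label=(\alph*)]
\item For $y=0$, the function $\Theta_z$ is strictly concave in $t$. It vanishes exactly at $t=s^\pm$ and is negative outside $[s^-,s^+]$. The values of $\Theta$ at $t=s^-$ and $t=s^+$ are $S_{j-1}(s^-,u)$ and $S_j(s^+,u)$. Differentiating $\Theta_z(s^\pm,0,z,u)=0$ gives $\Theta_{zz}=-(w(s^\pm)-z^{-2})\,\partial_zs^\pm$. This is nonzero at $s^+$, and also at $s^-$ if $j\ge2$.
\item On the segment $t+y=1$, $0\le t\le1$, we have $\Theta_z\le\Theta_z(1,0,z,u)<0$, because $W$ increases.
\item If $j\ge2$, then on the segment $t=0$, $0\le y\le1$, we have $\Theta_z\le\Theta_z(0,0,z,u)<0$.
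\end{enumerate}

For $g\in C_c^\infty(Z)$ put $\chi(t,u)=\int g(z,u)e^{-i\omega\Theta(t,0,z,u)}\,dz$. The quotient $e^{-i\omega\Theta}/E$ does not depend on $t$ or $y$. Multiply~\eqref{eq:green} by this quotient and by $\omega g$, and integrate over $z$. By~(b) and~\eqref{eq:energy}, the last term contributes $o(1)$. Hence
\begin{equation}\label{eq:test}
\omega\int_0^1F_\omega\chi\,dt=\omega\int_0^1\!\!\int g\,e^{-i\omega\Theta(0,y,z,u)}\,dz\,dy+o(1).
\end{equation}
Here and below, all estimates are uniform in $u$. Define $\psi^\pm$ by $\psi^\pm(s^\pm(z,u),u)=c^\pm(z,u)g(z,u)$, where $c^\pm\ne0$ is the stationary phase factor at $t=s^\pm$; we use $\psi^-$ only for $j\ge2$. Every element of $C_c^\infty(U_j)$ arises as some $\psi^+$. By a change of variables, it suffices to prove that
\begin{equation}\label{eq:goal}
\omega^{1/2}\iint F_\omega e^{-i\omega S_j}\psi^+\,dt\,du\longrightarrow\iint_ZB\,g\,dz\,du
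\end{equation}
for a smooth, nowhere vanishing function $B$ that does not depend on $g$.

\smallskip
\emph{Case $j\ge2$.} By~(c), the right side of~\eqref{eq:test} is $o(1)$. By~(a), uniformly for $0\le t\le1$,
\[
\chi=\omega^{-1/2}\bigl(\psi^-e^{-i\omega S_{j-1}}+\psi^+e^{-i\omega S_j}\bigr)+O(\omega^{-3/2}).
\]
By~\eqref{eq:L1}, the error contributes $O(\omega^{-1/2})$ to~\eqref{eq:test}. Integrating over $u$ and using the induction hypothesis, we obtain~\eqref{eq:goal} with $B=-A_{j-1}(s^-,u)\,c^-\,\partial_zs^-$.

\smallskip
\emph{Case $j=1$.} Now $\Theta(0,y,z,u)=y/z$, so the right side of~\eqref{eq:test} is $-i\int zg\,dz+o(1)$. Choose $\delta$ with $0<\delta<\inf_Zs^+$. By~(a) and~\eqref{eq:L1}, the range $\delta\le t\le1$ contributes $\omega^{1/2}\int F_\omega e^{-i\omega S_1}\psi^+dt+o(1)$ to the left side.

For $0\le t\le\delta$ we have $\Theta(t,0,z,u)=t\,(1/z+zW(t)/t)$. The $z$-derivative of the bracket equals $((s^+)^r-t^r)/(r+1)$, which is bounded away from $0$. So $|\chi|\le C(1+\omega t)^{-3}$ in this range. Substitute $t=x/\omega$. Since $f^{(r)}_{n,n,0}$ is the Catalan number, locally uniformly in $x$,
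\[
F_\omega(x/\omega,u)=\sum_{k\le n}f^{(r)}_{n,n,k}\,\frac{(-u)^{n-k}(r!\,\omega^{-r})^kx^{2n+rk}}{(2n+rk)!}
\longrightarrow\sum_{n\ge0}\frac{(-u)^nx^{2n}}{n!\,(n+1)!}=\frac{J_1(2\sqrt u\,x)}{\sqrt u\,x},
\]
where $J_1$ is the Bessel function. Also $\chi(x/\omega,u)\to\int g\,e^{-ix(1/z+uz)}dz$ locally uniformly. By~\eqref{eq:L1}, $\int_0^Y|F_\omega(x/\omega,u)|\,dx\le Y$ for $Y\le\omega$. Summing over dyadic intervals, we see that the range $Y\le x\le\omega\delta$ contributes $O(Y^{-2})$, uniformly in $\omega$. Therefore
\[
\omega\int_0^\delta F_\omega\chi\,dt\longrightarrow\int g(z,u)\int_0^\infty\frac{J_1(2\sqrt u\,x)}{\sqrt u\,x}\,e^{-ix(1/z+uz)}\,dx\,dz.
\]
The Bessel quotient is integrable, and its Laplace transform at $p$ is $(\sqrt{p^2+4u}-p)/(2u)$, with the root asymptotic to $p$~\cite[\S13.2]{Watson}. We have $uz>1/z$ because $z^{-2}<w(0)=u$. So at $p=i(1/z+uz)$ the root is $i(uz-1/z)$, and the inner integral equals $-i/(uz)$. This proves~\eqref{eq:goal} with $B=-i\,(z-1/(uz))$, which does not vanish.
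\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:free}}

\begin{lemma}\label{lem:transc}
For fixed $u$, the function $I(t)=\int_0^tw(s)^{-1/2}\,ds$ is transcendental over the field $K=\C(t,\sqrt w)$.
\end{lemma}

\begin{proof}
Otherwise, differentiate its minimal equation $I^N+c_1I^{N-1}+\dots=0$ over $K$. Minimality forces $NI'+c_1'=0$. Writing $-c_1/N=R_0+R\sqrt w$ with $R_0,R\in\C(t)$, we get $R'w+\frac12Rw'=1$. The zeros of $w$ are simple, so any pole of $R$ would be a pole of the left side. Thus $R$ is a nonzero polynomial. The left side then has degree $\deg R+r-1\ge1$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:free}}]
Suppose that a nonzero operator annihilates $F$. The factors $\alpha$ and $\beta$ are constant multiples of real powers of $\omega$. After division by a suitable power of $\omega$, we obtain an operator annihilating $F_\omega$ of the form
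\[
P_\omega=\sum_{\gamma}p_\gamma\,\omega^{-\epsilon_\gamma}\,t^{\gamma_1}u^{\gamma_2}\Bigl(\frac{\partial_t}{i\omega}\Bigr)^{\gamma_3}\Bigl(\frac{\partial_u}{i\omega}\Bigr)^{\gamma_4}.
\]
Here the sum is finite, the $p_\gamma$ are nonzero constants, and $\min_\gamma\epsilon_\gamma=0$. Consider the nonzero polynomial
\[
p(t,u,\tau,\nu)=\sum_{\epsilon_\gamma=0}p_\gamma\,t^{\gamma_1}u^{\gamma_2}\tau^{\gamma_3}\nu^{\gamma_4}.
\]

Fix a regular trajectory and $\psi\in C_c^\infty(U_m)$. The transpose of $P_\omega$ sends $\psi e^{-i\omega S_m}$ to
\[
\Bigl(p(t,u,\partial_tS_m,\partial_uS_m)\,\psi+\sum_{\epsilon>0}\omega^{-\epsilon}\psi_\epsilon\Bigr)e^{-i\omega S_m},
\]
with finitely many $\psi_\epsilon\in C_c^\infty(U_m)$ that do not depend on $\omega$. The integral of this expression against $F_\omega$ is zero. By Lemma~\ref{lem:osc}, $\iint A_m\,p(t,u,\partial_tS_m,\partial_uS_m)\,\psi\,dt\,du=0$ for all $\psi$. Since $A_m$ does not vanish, we conclude from~\eqref{eq:S} that $p$ vanishes at the point
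\begin{equation}\label{eq:point}
\Bigl(t_m,\ u,\ \frac1{z_m}+w(t_m)z_m,\ \sum_{j\le m}(t_j-t_{j-1})z_j\Bigr)
\end{equation}
for every regular trajectory.

Write $p=\sigma^eq$, where $\sigma=\tau^2-4(u-t^r)$ and $\sigma$ does not divide $q$. At~\eqref{eq:point} we have $\sigma=(1/z_m-w(t_m)z_m)^2\ne0$, so $q$ vanishes there. By the mean value theorem, $z_j$ is a value of $w^{-1/2}$ on $[t_{j-1},t_j]$. Passing to the limit along the trajectories of Lemma~\ref{lem:traj} therefore gives
\[
q\bigl(t,u,2\sqrt{w(t)},I(t)\bigr)=0\qquad(0<t<1,\ 1<u<2).
\]
By Lemma~\ref{lem:transc}, $q(t,u,2\sqrt{w(t)},\nu)=0$ for all such $t,u$ and all $\nu$. Divide $q$ by $\sigma$ as polynomials in $u$. The remainder is a polynomial in $t,\tau,\nu$ that vanishes on a nonempty open subset of $\mathbb R^3$, so it is zero. Hence $\sigma$ divides $q$, a contradiction.
\end{proof}

\begin{remark}
In this proof, $r\ge2$ is needed only for Lemma~\ref{lem:transc}. For $r=1$ the curve is a parabola, $I$ is algebraic, and $2\tau\nu+\nu^2-4t$ vanishes at all points~\eqref{eq:point}. Up to a monomial factor, this is the polynomial $p$ attached to the coefficient of $y^1$ in~\eqref{eq:hidden}. So the Pons--Batle recurrence corresponds to a conserved quantity of the parabolic billiard.
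\end{remark}

\medskip
\noindent\textbf{Declaration of AI Use.} The new results and the text of this paper were produced by generative AI.

\end{document}
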